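\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\JL}{\mathbf{JL}}
\newcommand{\Grot}{\mathrm{Grot}}

\title[The extended Jacquet--Langlands correspondence]{A short proof of the extended Jacquet--Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Badulescu extended the local Jacquet--Langlands correspondence to a surjection from the Grothendieck group of $GL_n(F)$ onto that of any inner form. We give a short proof of his theorem, which is the same in every characteristic. The main point is that representations induced from square-integrable ones are irreducible. We deduce this directly from Schur orthogonality and the general properties of intertwining operators. Neither the trace Paley--Wiener theorem, nor close fields, nor the theory of segments is needed.

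\tableofcontents

\section{Introduction}

The purpose of this article is to simplify the passage from the classical local Jacquet--Langlands correspondence to the transfer of arbitrary smooth representations. This transfer is needed as soon as one compares the automorphic spectra of $GL_n$ and of an inner form, because residual representations have non-tempered local components.

Let $F$ be a non-archimedean local field of any characteristic, and $D$ a central division algebra of dimension $d^2$ over $F$. Put $n=rd$, $G=GL_n(F)$ and $G'=GL_r(D)$. We write $g\leftrightarrow g'$ when $g\in G$ and $g'\in G'$ have the same (reduced) characteristic polynomial and this polynomial is separable. We write $\chi_\pi$ for the character of $\pi$, and $\Grot$ for the Grothendieck group of smooth complex representations of finite length.

The classical correspondence ([DKV], and [Ba2] in positive characteristic) is a bijection $\mathbf C$ from the classes of essentially square-integrable representations of $G$ to those of $G'$ such that
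\begin{equation}\label{classical}
\chi_\delta(g)=(-1)^{n-r}\chi_{\mathbf C(\delta)}(g')\qquad\text{whenever } g\leftrightarrow g'.
\end{equation}
The main theorem of [Ba1] extends it as follows.

\medskip
\noindent{\bf Theorem} (Badulescu){\bf.} {\it There is exactly one homomorphism
$$\LJ:\Grot(G)\to\Grot(G')$$
such that $\chi_\pi(g)=\chi_{\LJ(\pi)}(g')$ for all $\pi\in\Grot(G)$ and all $g\leftrightarrow g'$. It is surjective, and $\LJ(\delta)=(-1)^{n-r}\mathbf C(\delta)$ for every essentially square-integrable $\delta$.}
\medskip

Theorem \ref{main} below also gives the kernel of $\LJ$ and a section.

The difficulty lies in showing that a representation induced from a square-integrable representation of a Levi subgroup is irreducible. This is needed on $G$ for existence and on $G'$ for surjectivity. For $G$ it is classical ([Ja], [Ze]). For $G'$ in characteristic zero, the proof of [DKV] uses the trace Paley--Wiener theorem, orbital integrals and the completeness of square-integrable characters on the elliptic set. In [Ba1] the case of positive characteristic is reduced to this one by means of close fields, and a further argument excludes multiplicities.

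The simplest proof known to us is that of Tadi\'c [Ta], which is closely related to [LM1, Appendix A]. It starts from Olshanski's study of $\rho\times\rho$ for cuspidal $\rho$. It then needs the reducibility points of cuspidal representations, the construction of segments and the classification of square-integrable representations by segments, and it obtains irreducibility from computations of Jacquet modules.

Our observation is that the passage through cuspidal representations can be omitted altogether. Olshanski's computation of a residue uses only Schur orthogonality. Applied directly to a square-integrable $\delta$, it shows that the intertwining operator on $\delta\times\delta$ has a scalar residue. An argument of Kang, Kashiwara, Kim and Oh then shows that $\delta\times\sigma$ is irreducible for every irreducible unitary $\sigma$. This treats $G$ and $G'$ together.

Neither of these two ingredients is new. The residue computation comes from [Ol]. Our presentation follows [La, \S3], which treats $GL_2(D)$ after Shahidi and Rallis; a version for covering groups, in terms of formal degrees, is in [KLZ, \S6]. The second argument is [KKKO, Lemma 3.1 and Theorem 3.2], adapted to $p$-adic groups in [LM2, Corollaries 2.2 and 2.4]. We prove both in full. What we have not found in the literature is their use to obtain the theorem without any classification of square-integrable representations.

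Besides the correspondence (\ref{classical}) that is being extended, the proof quotes only facts valid for all reductive $p$-adic groups:
\begin{itemize}
\item Schur orthogonality and the rationality of intertwining operators;
\item the reduction of irreducible representations to square-integrable ones, due to Langlands and Harish-Chandra;
\item the formula for an induced character on the regular set.
\end{itemize}
All of them hold for $SL_2$, where the irreducibility statement is false.

Section 2 proves the irreducibility, and does not use (\ref{classical}). Section 3.1 deduces the theorem, with the same definition of $\LJ$ as in [Ba1]. Section 3.2 is a complement on Jacquet functors and the Aubert involution.

\section{Irreducibility of representations induced from square-integrable ones}

Put $G_m=GL_m(D)$; the case $D=F$ is allowed. We write $\pi\times\sigma$ for normalized parabolic induction from the block upper triangular subgroup. This operation is exact and associative, and it preserves finite length and unitarity. By a \emph{square-integrable} representation we mean an irreducible unitary one whose coefficients are square-integrable modulo the centre.

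\begin{theo}\label{irred}
Let $\delta$ be a square-integrable representation of $G_m$ and $\sigma$ an irreducible unitary representation of $G_l$. Then $\delta\times\sigma$ is irreducible. Consequently $\delta_1\times\dots\times\delta_k$ is irreducible whenever all the $\delta_i$ are square-integrable.
\end{theo}

Let $\varpi$ be a uniformizer of $F$, $q$ the cardinality of its residue field, and $\nu=|\mathrm{Nrd}|_F$. Let $P_{m,l}\subset G_{m+l}$ be the block upper triangular subgroup of type $(m,l)$. Its modulus character is $\mathrm{diag}(a,b)\mapsto\nu(a)^{dl}\nu(b)^{-dm}$. We fix a Haar measure on $D$ and use product measures on spaces of matrices. Then $d^\times x=\nu(x)^{-dm}dx$ is a Haar measure on $G_m$.

Let $\pi$ and $\sigma$ be non-zero representations of finite length of $G_m$ and $G_l$, and put $\pi_s=\nu^s\pi$. The standard intertwining operator $J_{\pi,\sigma}(s):\pi_s\times\sigma\to\sigma\times\pi_s$ is given by
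$$(J_{\pi,\sigma}(s)f)(g)=\iota\int_{M_{l\times m}(D)}f\left(\begin{pmatrix}0&1_m\\1_l&y\end{pmatrix}g\right)dy .$$
Here $\iota$ exchanges the two tensor factors, and the integral is taken after pairing with a smooth linear form. By restricting functions to $K=GL_{m+l}(O_D)$, we regard the induced spaces as independent of $s$. We need three standard properties (see [Wa, \S IV.1], or [LM2, \S2.2] for these groups).

\medskip
(J1) The integral converges absolutely for $\mathrm{Re}\,s$ large and is not identically zero. There is a polynomial $b\ne0$ such that $b(q^{-s})J_{\pi,\sigma}(s)f$ is a Laurent polynomial in $q^{-s}$ for every $f$ [Wa, Th\'eor\`eme IV.1.1]. Hence there is an integer $e$ for which
$$R_{\pi,\sigma}=\lim_{s\to0}s^eJ_{\pi,\sigma}(s)$$
exists and is a non-zero intertwining operator $\pi\times\sigma\to\sigma\times\pi$.

\medskip
(J2) If $\tau$ is a subrepresentation of $\sigma$, then $J_{\pi,\sigma}(s)$ maps $\pi_s\times\tau$ into $\tau\times\pi_s$. This is clear from the integral.

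\medskip
(J3) We have $J_{\pi,\sigma_1\times\sigma_2}(s)=(1\times J_{\pi,\sigma_2}(s))\circ(J_{\pi,\sigma_1}(s)\times1)$. This is Fubini's theorem together with the identity
$$\begin{pmatrix}0&0&1\\1&0&y_1\\0&1&y_2\end{pmatrix}=
\begin{pmatrix}0&1&0\\1&y_1&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&0&1\\0&1&y_2\end{pmatrix}.$$

\medskip
\noindent{\bf Proof of Theorem \ref{irred}.} Let $E$ and $V$ be the spaces of $\delta$ and $\sigma$. We use two lemmas.

\begin{lemma}\label{residue}
There is a constant $c\neq0$ such that $\lim_{s\to0}sJ_{\delta,\delta}(s)=c\cdot\mathrm{Id}$.
\end{lemma}

\begin{proof}
Put $J=J_{\delta,\delta}$, $P=P_{m,m}$ and $\bar u(x)=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$. Let $\bar U$ be the group of all $\bar u(x)$, $x\in M_m(D)$. Given $\Phi\in C_c^\infty(M_m(D))$ and $v_1,v_2\in E$, let $f_s\in\delta_s\times\delta$ be the function supported in $P\bar U$ with
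$$f_s(\bar u(x))=\Phi(x)\,v_1\otimes v_2 .$$
Its restriction to $K$ is a Laurent polynomial in $q^{-s}$. The functions $f_0$ span the space $\mathcal S$ of elements of $\delta\times\delta$ supported in $P\bar U$.

Almost every $y\in M_m(D)$ is invertible, and then
$$\begin{pmatrix}0&1\\1&y\end{pmatrix}=\begin{pmatrix}-y^{-1}&1\\0&y\end{pmatrix}\bar u(y^{-1}).$$
The square root of the modulus character at the first factor on the right is $\nu(y)^{-dm}$, which turns $dy$ into $d^\times y$. Put $x=y^{-1}$, and let $\omega$ be the central character of $\delta$. For $w_1,w_2\in E$ and $\mathrm{Re}\,s$ large we get
\begin{equation}\label{zeta}
\langle (J(s)f_s)(1),w_1\otimes w_2\rangle=\omega(-1)\int_{G_m}\Phi(x)\,\nu(x)^s\,h(x)\,d^\times x,
\end{equation}
where
$$h(x)=\langle\delta(x)v_1,w_2\rangle\,\overline{\langle\delta(x)w_1,v_2\rangle}.$$

Let $\Omega$ be the set of $x\in G_m$ that lie in $M_m(O_D)$ but not in $\varpi M_m(O_D)$. It is a fundamental domain for $\varpi^{\mathbb Z}$, and $\nu\le1$ on $\Omega$. The function $h$ is invariant under the centre. Since $\delta$ is square-integrable, $h$ is integrable on $\Omega$, and Schur orthogonality gives
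$$\int_\Omega h(x)\,d^\times x=\kappa\,\langle v_1,w_1\rangle\langle v_2,w_2\rangle,$$
with $\kappa>0$ independent of the four vectors. The integral in (\ref{zeta}) equals
$$\sum_{j\in\mathbb Z}q^{-dmjs}\int_\Omega\Phi(\varpi^jx)\,\nu(x)^s\,h(x)\,d^\times x .$$
Uniformly for $x\in\Omega$, the value $\Phi(\varpi^jx)$ is $0$ for $j\ll0$ and $\Phi(0)$ for $j\gg0$. So the integral converges absolutely for $\mathrm{Re}\,s>0$, and (\ref{zeta}) holds there by analytic continuation. Summing the geometric series and using dominated convergence, we find
\begin{equation}\label{limit}
\lim_{s\to0^+}s\,(J(s)f_s)(1)=c\,f_0(1),\qquad c=\frac{\omega(-1)\,\kappa}{dm\log q}\ne0 .
\end{equation}

Let $R=R_{\delta,\delta}$ and $e$ be as in (J1), so that $s^eJ(s)f_s\to Rf_0$. By (\ref{limit}) we have $e\geq1$. Put $A=R-c\cdot\mathrm{Id}$ if $e=1$, and $A=R$ if $e>1$. In both cases $A$ is an endomorphism of $\delta\times\delta$, and (\ref{limit}) gives $(Af)(1)=0$ for all $f\in\mathcal S$.

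The space $\mathcal S$ is stable under $\bar U$. So for $f\in\mathcal S$ the function $Af$ vanishes on the dense set $P\bar U$, and therefore $Af=0$. The translates of $\mathcal S$ span $\delta\times\delta$, by a partition of unity on $P\backslash G_{2m}$. Hence $A=0$. Since $R\ne0$, we must have $e=1$ and $R=c\cdot\mathrm{Id}$.
\end{proof}

\begin{lemma}\label{three}
Let $\tau\subset\delta\times\sigma$ and $0\ne Y\subset\sigma\times\delta$ be subrepresentations. If $\delta\times Y\subset\tau\times\delta$ inside $\delta\times\sigma\times\delta$, then $\tau=\delta\times\sigma$.
\end{lemma}

\begin{proof}
View $f\in\delta\times\sigma\times\delta$ as a function on $G_{2m+l}$ with values in $E\otimes V\otimes E$, and put
$$f^\flat(g)=\nu(g)^{-dm/2}f(\mathrm{diag}(g,1_m)),\qquad g\in G_{m+l}.$$
Then $f^\flat\in(\delta\times\sigma)\otimes E$ is the value at $1$ of $f$ regarded as an element of $(\delta\times\sigma)\times\delta$. By hypothesis, the $G_{m+l}$-stable space
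$$W=\{f^\flat: f\in\delta\times Y\}$$
is contained in $\tau\otimes E$. It suffices to show that $W=(\delta\times\sigma)\otimes E$.

First, $W$ is stable under multiplication by locally constant functions on $X=P_{m,l}\backslash G_{m+l}$. Indeed, $X$ is a closed subset of $P_{m,l+m}\backslash G_{2m+l}$, so such a function extends to a locally constant function on the larger space. Multiplication by the extension preserves $\delta\times Y$.

Second, evaluation at any $g\in G_{m+l}$ maps $W$ onto $E\otimes V\otimes E$. By translation we may take $g=1$. The image is then $E\otimes\{y(1):y\in Y\}$. The second factor is a non-zero invariant subspace of the irreducible representation $\sigma\otimes\delta$, so it is $V\otimes E$.

Now let $\varphi\in(\delta\times\sigma)\otimes E$. By the second point, $\varphi$ agrees with an element of $W$ over a neighbourhood of each point of $X$. Choose a finite partition of $X$ into open compact sets $X_i$ such that $\varphi$ agrees with some $\varphi_i\in W$ over $X_i$. By the first point, $\varphi=\sum_i1_{X_i}\varphi_i$ lies in $W$.
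\end{proof}

We can now conclude. The representation $\delta\times\sigma$ is unitary of finite length, hence semisimple, and $R=R_{\delta,\sigma}$ is non-zero. So there is an irreducible $\tau\subset\delta\times\sigma$ with $R(\tau)\ne0$. By (J2) and (J3), the operator
$$J_{\delta,\delta\times\sigma}(s)=(1\times J_{\delta,\sigma}(s))\circ(J_{\delta,\delta}(s)\times1)$$
maps $\delta_s\times\tau$ into $\tau\times\delta_s$.

Multiply it by $s^{e+1}$, where $e$ is the integer attached to $(\delta,\sigma)$ in (J1), and let $s\to0$. The limit is taken in the finite-dimensional spaces of vectors fixed by open subgroups of $GL_{2m+l}(O_D)$. By Lemma \ref{residue} it equals $c\,(1\times R)$. Hence
$$\delta\times R(\tau)=(1\times R)(\delta\times\tau)\subset\tau\times\delta,$$
and Lemma \ref{three} gives $\tau=\delta\times\sigma$. The last assertion of the theorem follows by induction on $k$. \qed

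\section{The extended correspondence}

\subsection{Correspondence between the Grothendieck groups}

Let $\mathcal R(D)=\bigoplus_{m\geq0}\Grot(G_m)$. This is a commutative graded ring under $\times$ (see [LM1, \S1.1]). Let $\mathcal E(D)$ be the set of classes of essentially square-integrable representations of the groups $G_m$, $m\geq1$.

\begin{prop}\label{generation}
The ring $\mathcal R(D)$ is generated by $\mathcal E(D)$.
\end{prop}

\begin{proof}
By the Langlands classification, $\Grot(G_m)$ is spanned over $\mathbb Z$ by the standard modules $\nu^{a_1}\tau_1\times\dots\times\nu^{a_k}\tau_k$, where the $\tau_i$ are irreducible tempered and $a_1>\dots>a_k$ are real ([BW, XI.2], [Re, VII.4]). Each $\tau_i$ is a direct summand of a product of square-integrable representations [Wa, Proposition III.4.1]. By Theorem \ref{irred}, it is equal to that product.
\end{proof}

We shall view characters as functions of the characteristic polynomial. Let $\mathcal P_d$ be the set of monic separable $p\in F[T]$ with $p(0)\ne0$ whose irreducible factors all have degree divisible by $d$. It contains the polynomial $1$ and is stable under taking monic divisors. The reduced characteristic polynomial identifies the regular semisimple conjugacy classes of $G_m$ with the elements of degree $md$ of $\mathcal P_d$.

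For $\pi\in\Grot(G_m)$, the character $\chi_\pi$ is a locally constant function on the regular semisimple set. If $g\in G_m$ has characteristic polynomial $p\in\mathcal P_d$, with roots $\lambda_i$, put
$$\theta_\pi(p)=\Big|\prod_{i\ne j}(1-\lambda_i/\lambda_j)\Big|_F^{1/2}\chi_\pi(g).$$
Put $\theta_\pi(p)=0$ if $\deg p\neq md$. In this notation, van Dijk's formula for an induced character [vD] reads
\begin{equation}\label{vandijk}
\theta_{\pi_1\times\pi_2}(p)=\sum_{p=p_1p_2}\theta_{\pi_1}(p_1)\,\theta_{\pi_2}(p_2),
\end{equation}
where the sum is over ordered factorizations into monic polynomials. Local constancy and (\ref{vandijk}) are proved in arbitrary characteristic in [Le].

Let $\mathcal A_d$ be the ring of complex functions on $\mathcal P_d$, with the convolution product appearing in (\ref{vandijk}). Then $\theta:\mathcal R(D)\to\mathcal A_d$ is a ring homomorphism. So is the restriction map $\mathrm{res}:\mathcal A_1\to\mathcal A_d$, because $\mathcal P_d\subset\mathcal P_1$ is stable under divisors.

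The next lemma is a familiar triangularity argument. It spares us any appeal to the local integrability of characters.

\begin{lemma}\label{independence}
The functions $\theta_\delta$, $\delta\in\mathcal E(D)$, are algebraically independent over $\mathbb C$ in $\mathcal A_d$. Hence $\mathcal R(D)$ is the polynomial ring $\mathbb Z[\mathcal E(D)]$, and $\theta$ is injective on $\mathcal R(D)\otimes\mathbb C$.
\end{lemma}

\begin{proof}
Let $\mathcal I\subset\mathcal P_d$ be the set of irreducible polynomials. We first check that the $\theta_\delta$ are linearly independent on $\mathcal I$. We may fix the degree $N=md$. Let $B$ be a central division algebra of dimension $N^2$ over $F$, and apply (\ref{classical}) to $G_m$ and to $B^\times$. On $\mathcal I$, the $\theta_\delta$ become, up to a common non-vanishing factor, the characters of distinct irreducible representations of $B^\times$ on its regular elements. These representations are finite-dimensional, so their characters are locally constant and linearly independent on all of $B^\times$. Since the regular elements are dense, the claim follows.

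Now suppose that $\sum_Ma_M\prod_{\delta\in M}\theta_\delta=0$ is a non-trivial relation, indexed by finite multisets $M$ in $\mathcal E(D)$. Let $k$ be the least cardinality of an $M$ with $a_M\ne0$. Evaluate the relation at $p_1\cdots p_k$, where $p_1,\dots,p_k\in\mathcal I$ are distinct. Since $\theta_\delta(1)=0$, the products of more than $k$ factors vanish, and we get
\begin{equation}\label{symm}
\sum_{M=\{\delta_1,\dots,\delta_k\}}a_M\sum_{w\in S_k}\ \prod_{i=1}^k\theta_{\delta_{w(i)}}(p_i)=0 .
\end{equation}
This remains true if the $p_i$ are not distinct. Indeed, we can make them distinct by multiplying the roots of each $p_i$ by a suitable $z_i\in F^\times$ close to $1$. This changes no term of (\ref{symm}), because the finitely many central characters involved are trivial near $1$.

By the first paragraph, the functions $\theta_{\delta_1}\otimes\dots\otimes\theta_{\delta_k}$ attached to distinct ordered $k$-tuples are linearly independent on $\mathcal I^k$. So (\ref{symm}) forces $a_M=0$ for all $M$ of cardinality $k$, a contradiction. The last assertions follow from Proposition \ref{generation}.
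\end{proof}

The degree $n=rd$ part of the following statement contains the theorem of the introduction.

\begin{theo}\label{main}
{\rm a)} There is exactly one map $\LJ:\mathcal R(F)\to\mathcal R(D)$ such that $\theta\circ\LJ=\mathrm{res}\circ\theta$. It is a ring homomorphism. It sends $\Grot(GL_{rd}(F))$ into $\Grot(GL_r(D))$, and it vanishes in the degrees not divisible by $d$. For an essentially square-integrable representation $\delta$ of $GL_{rd}(F)$ we have $\LJ(\delta)=(-1)^{rd-r}\mathbf C(\delta)$.

{\rm b)} The map $\LJ$ is surjective. Its kernel is the ideal generated by the essentially square-integrable representations of the groups $GL_n(F)$ with $d\nmid n$.

{\rm c)} There is exactly one ring homomorphism $\JL:\mathcal R(D)\to\mathcal R(F)$ that sends each essentially square-integrable representation $\delta'$ of $GL_r(D)$ to $(-1)^{rd-r}\mathbf C^{-1}(\delta')$. It is a section of $\LJ$.
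\end{theo}

\begin{proof}
Lemma \ref{independence}, applied to $F$, gives $\mathcal R(F)=\mathbb Z[\mathcal E(F)]$. So we may define a ring homomorphism $\LJ$ by sending an essentially square-integrable representation $\delta$ of $GL_n(F)$ to $(-1)^{n-r}\mathbf C(\delta)$ if $n=rd$, and to $0$ if $d\nmid n$.

The ring homomorphisms $\theta\circ\LJ$ and $\mathrm{res}\circ\theta$ agree on these generators. If $d\mid n$, this is (\ref{classical}). If $d\nmid n$, it holds because $\mathcal P_d$ contains no polynomial of degree $n$. Hence $\theta\circ\LJ=\mathrm{res}\circ\theta$. The normalizing factor in $\theta$ depends only on the polynomial, so this is the required identity of characters. Since $\theta$ is injective on $\mathcal R(D)$, the identity determines $\LJ(\pi)$ for each $\pi$. This proves a).

Finally, $\LJ$ is a homomorphism from $\mathbb Z[\mathcal E(F)]$ to $\mathbb Z[\mathcal E(D)]$. Up to signs, it maps the variables of degree divisible by $d$ bijectively onto the variables of the target, and it kills the others. This gives b) and c).
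\end{proof}

\noindent{\bf Comments.}

1) The maps $\LJ_r$ and $\JL_r$ of [Ba1, \S3.1] are our maps on $\Grot(G)$ and $\Grot(G')$, multiplied by $(-1)^{n-r}$.

2) In Section 2, the unitarity of $\sigma$ is used only to make $\delta\times\sigma$ semisimple. For any irreducible $\sigma$, the argument shows that the kernel of $R_{\delta,\sigma}$ contains every proper subrepresentation.

\subsection{Jacquet functors and the involution}

This subsection is not needed for the main theorem. It recovers the compatibilities proved in [Ba1, \S\S3.2 and 3.5] by the classical device of Casselman's character formula.

For a composition $\alpha=(a_1,\dots,a_k)$, let $\mathbf i_\alpha$ and $\mathbf r_\alpha$ be the normalized induction and Jacquet functors, and put $d\alpha=(da_1,\dots,da_k)$. The Aubert involution [Au] of $\Grot(G_m)$ is
$$i=\sum_\alpha(-1)^{m-k}\,\mathbf i_\alpha\mathbf r_\alpha,$$
where $\alpha$ runs over the compositions of $m$ and $k$ is the number of parts.

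\begin{prop}
On $\Grot(G)$ we have $\mathbf r_\alpha\circ\LJ=\LJ^{\otimes k}\circ\mathbf r_{d\alpha}$ for every composition $\alpha$ of $r$ with $k$ parts. Moreover $\LJ\circ i=(-1)^{n-r}\,i\circ\LJ$.
\end{prop}

\begin{proof}
By transitivity we may take $k=2$ in the first formula. Extend $\theta$ bilinearly to the Grothendieck group of a Levi subgroup with two blocks. Casselman's theorem ([Ca], and [Le] in any characteristic), applied to the group and to this Levi subgroup, gives
$$\theta_\pi(p_1p_2)=\theta_{\mathbf r(\pi)}(p_1,p_2).$$
This holds whenever the degrees of $p_1,p_2$ match the blocks and every root of $p_1$ is smaller in absolute value than every root of $p_2$.

Put $\xi=\mathbf r_\alpha\LJ(\pi)-\LJ^{\otimes2}\mathbf r_{d\alpha}(\pi)$. Using the formula on $G$ and on $G'$, we see that $\theta_\xi$ vanishes at all such pairs. Take any pair $(p_1,p_2)$ and multiply the roots of $p_1$ by $\varpi^j$. The central characters show that the value of $\theta_\xi$ is a finite sum $\sum_t c_t\mu_t^{\,j}$ with $\mu_t\neq0$. It vanishes for $j\gg0$, hence also for $j=0$. Thus $\theta_\xi=0$, and $\xi=0$ by Lemma \ref{independence}.

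For the second formula, apply $\LJ$ to the sum defining $i$. By Theorem \ref{main} a), the terms whose composition is not of the form $d\alpha$ vanish. The term indexed by $d\alpha$ becomes $(-1)^{n-k}\,\mathbf i_\alpha\mathbf r_\alpha\circ\LJ$.
\end{proof}

\section{Bibliography}

\noindent[Au] A.-M. Aubert, Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique, {\it Trans. Amer. Math. Soc.} 347 (1995), 2179--2189.

\noindent[Ba1] A. I. Badulescu, Correspondance de Jacquet-Langlands \'etendue \`a toutes les repr\'esentations, arXiv preprint, January 2002.

\noindent[Ba2] A. I. Badulescu, Correspondance de Jacquet-Langlands pour les corps locaux de caract\'eristique non nulle, {\it Ann. Sci. \'Ecole Norm. Sup.} 35 (2002), 695--747.

\noindent[BW] A. Borel, N. Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

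\noindent[Ca] W. Casselman, Characters and Jacquet modules, {\it Math. Ann.} 230 (1977), 101--105.

\noindent[DKV] P. Deligne, D. Kazhdan, M.-F. Vign\'eras, Repr\'esentations des alg\`ebres centrales simples $p$-adiques, in {\it Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, Paris, 1984.

\noindent[vD] G. van Dijk, Computation of certain induced characters of $p$-adic groups, {\it Math. Ann.} 199 (1972), 229--240.

\noindent[Ja] H. Jacquet, Generic representations, in {\it Non-commutative harmonic analysis}, Lecture Notes in Math. 587, Springer, 1977.

\noindent[KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, Simplicity of heads and socles of tensor products, {\it Compositio Math.} 151 (2015), 377--396.

\noindent[KLZ] E. Kaplan, E. Lapid, J. Zou, Classification of irreducible representations of metaplectic covers of the general linear group over a non-archimedean local field, arXiv:2206.14731.

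\noindent[La] E. Lapid, On an inequality of Bushnell--Henniart for Rankin--Selberg conductors, arXiv:2008.09489.

\noindent[LM1] E. Lapid, A. M\'{\i}nguez, On parabolic induction on inner forms of the general linear group over a non-archimedean local field (appendix joint with M. Tadi\'c), {\it Selecta Math.} 22 (2016); arXiv:1411.6310.

\noindent[LM2] E. Lapid, A. M\'{\i}nguez, Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field, {\it Adv. Math.} 339 (2018); arXiv:1605.08545.

\noindent[Le] B. Lemaire, Caract\`eres tordus des repr\'esentations admissibles, in {\it Ast\'erisque} 386 (2017); arXiv:1007.3576.

\noindent[Ol] G. I. Olshanski, Intertwining operators and complementary series in the class of representations of the full matrix group over a locally compact division algebra that are induced by parabolic subgroups, {\it Mat. Sb.} 93 (1974), 218--253.

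\noindent[Re] D. Renard, {\it Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\noindent[Ta] M. Tadi\'c, Remark on representation theory of general linear groups over a non-archimedean local division algebra, arXiv:1601.07602.

\noindent[Wa] J.-L. Waldspurger, La formule de Plancherel pour les groupes $p$-adiques, d'apr\`es Harish-Chandra, {\it J. Inst. Math. Jussieu} 2 (2003), 235--333.

\noindent[Ze] A. Zelevinsky, Induced representations of reductive $p$-adic groups II, {\it Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 165--210.

\end{document}
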